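\documentclass{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Saari's homographic conjecture]{A short proof of Saari's homographic conjecture for the planar three-body problem in Newton gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saari's homographic conjecture says that a motion of $N$ gravitating bodies keeps its shape exactly when $\mu=\sqrt{I}\,U$ is constant, where $I$ is the moment of inertia and $U$ is the potential function. For three bodies in a plane it was proved by Fujiwara, Fukuda, Ozaki and Taniguchi, first for equal masses and later for general masses. We give a short proof, valid for all positive masses, that can be checked by hand.

If $\mu$ is constant, $1/\sqrt{I}$ is an entire function of a rescaled time. If the shape also changes, it can be continued, in finite rescaled time, to a complex triangle with two sides of zero length. There the torque on the remaining side diverges faster than the angular momentum of that side can change. Only leading terms are needed to see this.
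\end{abstract}

\maketitle

\section{Saari's homographic conjecture}
For $N$ bodies with masses $m_k>0$, total mass $M$ and mutual distances $r_{ij}$, the Newton potential function and the moment of inertia are
\begin{equation}
\label{UI}
U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad
I=\frac{1}{M}\sum_{i<j}m_im_jr_{ij}^2 .
\end{equation}
The product $\mu=\sqrt{I}\,U$ is called the configurational measure. It depends only on the shape of the configuration. Hence it is constant along a homographic motion, that is, a motion in which the configuration changes only by rotation and scaling. Saari conjectured the converse \cite{Saari}.

Diacu, Fujiwara, P\'erez-Chavela and Santoprete verified the conjecture for large sets of initial conditions \cite{Diacu}. Fujiwara, Fukuda, Ozaki and Taniguchi settled the planar three-body problem, for equal masses in \cite{FFOT2012} and for general masses in \cite{FFOT2015}. (A proof for general $N$ was announced in the preprint \cite{Tibboel}, which we have not been able to examine and do not use.) The aim of this paper is a simpler proof of their result.

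\begin{theorem}
Let three bodies with positive masses move in a plane under Newton gravity, without collision, on an open time interval. Then $\mu$ is constant if and only if the motion is homographic.
\end{theorem}

The main theorem of \cite{FFOT2012} is the case $m_1=m_2=m_3$. Our argument is no longer for general masses, so we keep them arbitrary.

The proofs in \cite{FFOT2012,FFOT2015} solve for $\sqrt{I}$ in terms of the curvature of a level curve of $\mu$, substitute the result into the energy, and expand at an unphysical point of that curve. The idea of continuing to such a point is theirs, and the point we use is the one in \cite{FFOT2015}. Complex configurations with vanishing distances also appear in the recent works of Zhou \cite{Zhou} on the restricted problem and of Mitra and Cao \cite{MitraCao} on four equal masses with constant $I$. In particular, Zhou reaches a contradiction by comparing orders of poles where two distances vanish. Our simplification comes from two changes. We use the torque on one pair of bodies in place of the curvature, and we use the fact that $1/\sqrt{I}$ is entire in a rescaled time in place of the expansion of the energy.

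Section~\ref{sec:eq} derives the equations of motion in the form we need. Section~\ref{sec:nec} turns them into a necessary condition for a non-homographic motion with constant $\mu$. We continue this condition to complex shapes in section~\ref{sec:cont}, and show in section~\ref{sec:proof} that it fails. Section~\ref{sec:disc} contains some comments.

\section{Equations of motion}
\label{sec:eq}
The formulas of this section are classical, or can be found in \cite{Saari,Diacu}. They hold whether or not $\mu$ is constant.

Let $q_k\in\mathbb{C}$ be the positions in the centre of mass frame. We use the Jacobi vectors, and their ratio as the shape variable \cite{MM},
\begin{equation*}
\xi=q_2-q_1,\qquad
\eta=q_3-\frac{m_1q_1+m_2q_2}{m_1+m_2},\qquad
\zeta=\frac{\eta}{\xi}=x+iy .
\end{equation*}
A motion is homographic exactly when $\zeta$ is constant. Put $A=m_1m_2/(m_1+m_2)$ and $B=m_3(m_1+m_2)/M$. Then the moment of inertia, the doubled kinetic energy $K$ and the angular momentum $C$ satisfy
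\begin{equation}
\label{IKC}
\fl
I=A|\xi|^2+B|\eta|^2,\qquad
K=A|\dot\xi|^2+B|\dot\eta|^2,\qquad
\frac{\dot I}{2}+iC=A\bar\xi\dot\xi+B\bar\eta\dot\eta .
\end{equation}
Both $C$ and the energy $E=K/2-U$ are constant.

Define the inverse size and the normalized sides by
\begin{equation*}
u=\frac{1}{\sqrt{I}},\qquad
\rho_1=u\,r_{23},\qquad \rho_2=u\,r_{31},\qquad \rho_3=u\,r_{12}.
\end{equation*}
Define the time $\tau$ by $d\tau=dt/I$, and let a prime denote $d/d\tau$.

\subsection{Shape}
By (\ref{UI}), the normalized sides obey
\begin{eqnarray}
\label{sphere}
m_2m_3\rho_1^2+m_3m_1\rho_2^2+m_1m_2\rho_3^2=M,\\
\label{level}
\frac{m_2m_3}{\rho_1}+\frac{m_3m_1}{\rho_2}+\frac{m_1m_2}{\rho_3}=\mu .
\end{eqnarray}
With $p=(m_1-m_2)/(2(m_1+m_2))$ we have
\begin{equation}
\label{sides}
q_3-q_2=(\zeta-p-1/2)\,\xi,\qquad q_3-q_1=(\zeta-p+1/2)\,\xi .
\end{equation}
So the ratios $r_1=\rho_1/\rho_3$ and $r_2=\rho_2/\rho_3$ are the distances from $\zeta$ to $p+1/2$ and $p-1/2$. This gives
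\begin{equation}
\label{xy}
x=p+\frac{r_2^2-r_1^2}{2},\qquad
y^2=-\frac14+\frac{r_1^2+r_2^2}{2}-\frac{(r_2^2-r_1^2)^2}{4}.
\end{equation}
We measure the speed of the shape by $v\ge0$, where
\begin{equation}
\label{speed}
v^2=AB\rho_3^4\,(x'^2+y'^2).
\end{equation}

\subsection{Size}
Lagrange's identity, applied to (\ref{IKC}), reads
\begin{equation*}
IK-\frac{\dot I^2}{4}-C^2
=AB\,|\xi\dot\eta-\eta\dot\xi|^2
=AB\,|\xi|^4|\dot\zeta|^2=v^2 .
\end{equation*}
Write $\omega^2=C^2+v^2=IK-\dot I^2/4$. Differentiating $u'=-u\dot I/2$ and using the Lagrange--Jacobi identity $\ddot I/2=K-U$, we get $u''=u\dot I^2/4-uI(K-U)$. That is,
\begin{equation}
\label{binet}
u''+\omega^2u=\mu .
\end{equation}
Since $K=u'^2+\omega^2u^2$, the energy is $E=(u'^2+\omega^2u^2)/2-\mu u$. Therefore $E'=0$ and (\ref{binet}) give Saari's relation
\begin{equation}
\label{saari}
u\,(v^2)'=2\mu' .
\end{equation}

\subsection{Rotation}
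Let $h=\mathrm{Im}(\bar\xi\dot\xi)$ be the angular momentum of the side $q_1q_2$, per unit reduced mass. Substituting $\eta=\zeta\xi$ in (\ref{IKC}), we find $C=(A+B|\zeta|^2)h+B|\xi|^2(x\dot y-y\dot x)$. As $A+B|\zeta|^2=1/\rho_3^2$, this is
\begin{equation}
\label{h}
h=\rho_3^2\left(C-B\rho_3^2\,(xy'-yx')\right).
\end{equation}
Newton's equations give
\begin{equation*}
\ddot\xi=-(m_1+m_2)\frac{\xi}{r_{12}^3}
+m_3\frac{q_3-q_2}{r_{23}^3}-m_3\frac{q_3-q_1}{r_{31}^3}.
\end{equation*}
By (\ref{sides}), the torque is $\dot h=\mathrm{Im}(\bar\xi\ddot\xi)=m_3|\xi|^2y\,(r_{23}^{-3}-r_{31}^{-3})$. In the normalized variables,
\begin{equation}
\label{torque}
u\,h'=m_3\rho_3^2\,y\left(\frac{1}{\rho_1^3}-\frac{1}{\rho_2^3}\right).
\end{equation}

\section{Necessary condition}
\label{sec:nec}
From now on, suppose that a motion has constant $\mu$ and is not homographic. By (\ref{saari}), $v$ is constant, and $v>0$ because $\zeta$ is not constant. Then $\omega$ is a nonzero constant, and (\ref{binet}) has the solution
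\begin{equation}
\label{entire}
u(\tau)=\frac{\mu}{\omega^2}+u_1\cos\omega\tau+u_2\sin\omega\tau
\end{equation}
with constants $u_1,u_2$. Thus \emph{$u$ is an entire function of $\tau$}.

By (\ref{xy}), the $\rho_k$ are not all constant. Number the bodies so that $\rho_1$ is not constant. On a short time interval where $\rho_1'\ne0$, take
\begin{equation*}
\varepsilon=\rho_1
\end{equation*}
as the independent variable. All our variables are real analytic in $\varepsilon$. Equation (\ref{torque}) becomes the necessary condition
\begin{equation}
\label{nec}
u(\tau)\,\frac{dh}{d\varepsilon}
=m_3\rho_3^2\,y\left(\frac{1}{\rho_1^3}-\frac{1}{\rho_2^3}\right)\frac{d\tau}{d\varepsilon},
\end{equation}
and (\ref{speed}) becomes
\begin{equation}
\label{dtau}
\left(\frac{d\tau}{d\varepsilon}\right)^2
=\frac{AB\rho_3^4}{v^2}
\left(\left(\frac{dx}{d\varepsilon}\right)^2+\left(\frac{dy}{d\varepsilon}\right)^2\right).
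\end{equation}

The functions $\rho_2$, $\rho_3$, $x$, $y$, $d\tau/d\varepsilon$ and $h$ are algebraic in $\varepsilon$. Indeed, (\ref{level}) expresses $\rho_3$ rationally in $\varepsilon$ and $\rho_2$. Then (\ref{sphere}) becomes a quartic equation for $\rho_2$, with coefficients rational in $\varepsilon$ and leading coefficient $m_3m_1(\mu-m_2m_3/\varepsilon)^2\ne0$. The other four functions are obtained from (\ref{xy}), (\ref{dtau}) and (\ref{h}) by rational operations, square roots and differentiation, and these operations preserve algebraicity.

\section{Continuation of the necessary condition}
\label{sec:cont}
We use the following standard facts \cite[chapter 8]{Ahlfors}. An algebraic function has finitely many singular points, and it can be continued along any path that avoids them. Near $\varepsilon=0$, each of its branches is a convergent Puiseux series, that is, a series in $\varepsilon^{1/n}$ for some integer $n\ge1$, with finitely many negative powers. Such a series has a finite or infinite limit as $\varepsilon\to0$, and it can be differentiated term by term. In particular, the derivative of a bounded series is $o(\varepsilon^{-1})$.

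Choose a path in the complex $\varepsilon$ plane that starts in the physical interval and ends by approaching $0$ along the positive real axis. Let it avoid the singular points of the six functions above, for both ways of numbering the bodies $2$ and $3$. Continue these functions along the path. Continue $\tau$ as the integral of $d\tau/d\varepsilon$, and $u$ by (\ref{entire}). Then (\ref{sphere}), (\ref{level}), (\ref{xy}), (\ref{h}), (\ref{nec}) and (\ref{dtau}) remain valid, by the identity theorem. Note that $x$ and $y$ may now be complex.

Let $\varepsilon\to0$, and write $f\sim g$ for $f/g\to1$. The first term of (\ref{level}) diverges, so $\rho_2$ or $\rho_3$ tends to $0$. Exchanging the numbers of the bodies $2$ and $3$ fixes $\rho_1$ and swaps $\rho_2$ with $\rho_3$. So we may assume $\rho_2\to0$. Then (\ref{sphere}), followed by (\ref{level}), gives
\begin{equation}
\label{limit}
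\rho_3^2\to\frac{M}{m_1m_2},\qquad
\rho_2\sim-\frac{m_1}{m_2}\,\varepsilon .
\end{equation}

\section{Proof of the conjecture}
\label{sec:proof}
We compare the two sides of (\ref{nec}) as $\varepsilon\to0$.

By (\ref{limit}), $r_1^2\sim a\varepsilon^2$ and $r_2^2\sim b\varepsilon^2$ with positive constants $a$ and $b$. Then (\ref{xy}) gives
\begin{equation*}
\fl
x=p+\frac{b-a}{2}\,\varepsilon^2+o(\varepsilon^2),\qquad
y=\pm\frac{i}{2}\left(1-(a+b)\varepsilon^2\right)+o(\varepsilon^2).
\end{equation*}
Hence $dx/d\varepsilon$ and $dy/d\varepsilon$ are $O(\varepsilon)$, and the sum of their squares is
\begin{equation*}
\left((b-a)^2-(a+b)^2\right)\varepsilon^2+o(\varepsilon^2)\sim-4ab\,\varepsilon^2 .
\end{equation*}
By (\ref{dtau}), there is a complex constant $c\ne0$ such that
\begin{equation}
\label{order}
\frac{d\tau}{d\varepsilon}\sim c\,\varepsilon .
\end{equation}

This has two consequences. First, $\tau$ has a finite limit, so the entire function $u(\tau)$ stays bounded. Second, $x'=(dx/d\varepsilon)/(d\tau/d\varepsilon)$ and $y'$ stay bounded. Then $h$ is bounded by (\ref{h}), and so $dh/d\varepsilon=o(\varepsilon^{-1})$. Therefore \emph{the left hand side of (\ref{nec}) is $o(\varepsilon^{-1})$}.

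On the right hand side, $\rho_3^2$ and $y$ have finite nonzero limits, and (\ref{limit}) gives
\begin{equation*}
\frac{1}{\rho_1^3}-\frac{1}{\rho_2^3}\sim\left(1+\frac{m_2^3}{m_1^3}\right)\varepsilon^{-3}.
\end{equation*}
In view of (\ref{order}), \emph{the right hand side of (\ref{nec}) is asymptotic to a nonzero multiple of $\varepsilon^{-2}$}.

These two statements contradict each other. So every motion with constant $\mu$ is homographic. The converse was noted in section~1, and the theorem is proved.

\section{Discussions}
\label{sec:disc}
The proof works because the torque at the limiting triangle cannot cancel. The sides $\rho_1$ and $\rho_2$ must vanish with opposite signs to keep $\mu$ finite, and then their contributions to the torque add. The coefficient $1+m_2^3/m_1^3$ does not involve $E$, $C$ or $\mu$, so no value of these constants needs separate treatment. Collinear motions are included, and neither the permutation symmetry nor the classification of central configurations is needed.

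The explicit expressions for $|\nabla\mu|^2$, $\Delta\mu$ and $\nabla\mu\cdot\nabla|\nabla\mu|^2$, on which \cite{FFOT2012,FFOT2015} rely, do not appear. In those papers the size is eliminated and the energy integral is tested afterwards. Here the equation for the size is solved first, and all we keep from its solution is that $1/\sqrt{I}$ is finite at every finite complex $\tau$.

Our argument uses the fact that, for three bodies in a plane, constant $\mu$ determines both the curve traced by the shape and the speed along it. For four or more bodies the level sets of $\mu$ have higher dimension, and for three bodies in space the speed (\ref{speed}) need not be constant. We make no claim about those cases.

\section*{References}
\begin{thebibliography}{9}
\bibitem{Saari}
Saari D G 2005 \textit{Collisions, Rings, and Other Newtonian $N$-Body Problems} (CBMS Regional Conference Series in Mathematics 104) (Providence, RI: American Mathematical Society)

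\bibitem{Diacu}
Diacu F, Fujiwara T, P\'erez-Chavela E and Santoprete M 2008 Saari's homographic conjecture of the three-body problem \textit{Trans. Amer. Math. Soc.} \textbf{360} 6447--73

\bibitem{FFOT2012}
Fujiwara T, Fukuda H, Ozaki H and Taniguchi T 2012 Saari's homographic conjecture for planar equal-mass three-body problem in Newton gravity, arXiv:1202.0893

\bibitem{FFOT2015}
Fujiwara T, Fukuda H, Ozaki H and Taniguchi T 2015 Saari's homographic conjecture for general masses in planar three-body problem under Newton potential and a strong force potential, arXiv:1503.00407

\bibitem{Tibboel}
Tibboel P 2022 A proof of Saari's homographic conjecture, arXiv:2212.10148

\bibitem{Zhou}
Zhou Q 2026 Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem, arXiv:2611.33570

\bibitem{MitraCao}
Mitra A and Cao P M 2026 Saari's conjecture for four equal masses in the plane, arXiv:2612.01111

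\bibitem{MM}
Moeckel R and Montgomery R 2013 Symmetric regularization, reduction and blow-up of the planar three-body problem \textit{Pacific J. Math.} \textbf{262} 129--89

\bibitem{Ahlfors}
Ahlfors L V 1979 \textit{Complex Analysis} 3rd edn (New York: McGraw-Hill)
\end{thebibliography}

\end{document}
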